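# Weakly tiling unions of five intervals tile the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite union of intervals that weakly tiles its complement is both a translational tile and a spectral set, provided its lengths satisfy at most four independent rational relations. This answers a question of Kolountzakis, Lev and Matolcsi for unions of three, four and five intervals, and gives both directions of Fuglede's conjecture for these sets. We also construct a union of at most 59 intervals that tiles weakly but not properly.

## 1. Introduction

A *weak tiling* by a bounded measurable set $\Omega\subset\mathbb R$ is a positive locally finite measure $\mu$ with
$$1_\Omega*\mu=1\ \text{a.e.},\qquad \mu(\{0\})=1 .$$
Equivalently, $\mu-\delta_0$ weakly tiles the complement of $\Omega$. Every translational tile has a weak tiling. Lev and Matolcsi [14] proved that every spectral set has one too, a set being *spectral* when its $L^2$ space has an orthogonal basis of exponentials. Weak tiling is thus a common relaxation of the two properties in Fuglede's conjecture [7].

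Kolountzakis, Lev and Matolcsi showed that a weakly tiling union of two intervals tiles properly, and asked whether this holds for three or more intervals [9, Problem 4.2]. Chen, Fan, Kolountzakis and Lai [4] settled the case of three intervals of equal length. For sufficiently many intervals the answer is negative, by a construction of Fan and Kiss with $10800$ points [6]; see also [19, Proposition 3.10]. Three intervals of arbitrary lengths remained open.

More is known under stronger hypotheses. Fuglede's conjecture holds for two intervals [10] and for three [3, 18]. Bell proved that spectral unions of four intervals tile [1], and extended this to lengths with at most four rational relations [2]. We show that weak tiling alone suffices in that whole range.

If the components of $\Omega$ have lengths $\ell_1,\dots,\ell_n$, put $K_\ell=\{r\in\mathbb Q^n:\sum r_j\ell_j=0\}$.

**Theorem A.** *Let $\Omega\subset\mathbb R$ be a finite union of bounded intervals with $\dim_{\mathbb Q}K_\ell\le4$. The following are equivalent:*

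1. *$\Omega$ has a weak tiling;*
2. *$\Omega$ tiles $\mathbb R$ by translations;*
3. *$\Omega$ is spectral.*

**Corollary B.** *The three properties are equivalent for every union of at most five bounded intervals.*

Some restriction is needed well below the size of the earlier counterexample.

**Theorem C.** *There is a union of at most 59 intervals that has a weak tiling and does not tile $\mathbb R$.*

The proof of Theorem A has three steps. First we replace the weak tiling by a periodic one on a lattice. The fibers of $\Omega$ along the lattice have a common size $k$, and they differ by exchanges of at most five points for five others. Sliding the exchanges together produces a set with at most five runs, so the weak tiling has no atom in $(0,k/5)$ when the lattice is scaled to $\mathbb Z$.

Second, a union bound shows that some atom divides an integer $H$, which is built from prime powers modulo which the fibers are equidistributed. Apart from the case $k=5$, this gives $k/H\le4$.

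Third, we use this bound and the classification of short vanishing sums of roots of unity to show that all fibers satisfy the conditions (T1) and (T2) of Coven and Meyerowitz [5] with the same prime powers.

The count of endpoint classes by $\dim K_\ell$, the specialization of lengths, and the merging of intervals by sliding are adapted from [1, 2]. The boundary unitary and Hadamard matrices used there are not available for weak tilings. Averaging over units comes from [8], and the sums in Section 6 are averages of the cuboid sums of [12]. Fan and Kiss [6] use digit deletion and digit-set bounds for positive definite weak tilings, and they build their counterexample from two sets with a common weak complement. We use the same devices without positive definiteness. The main new steps are Propositions 4.1, 5.3 and 6.1.

Section 2 reduces the problem to a cyclic group, and Section 3 describes the vanishing sums that occur. Section 4 bounds $k/H$. Sections 5 and 6 prove (T1) and (T2), and Section 7 completes the proof of Theorem A. Section 8 proves Theorem C.

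## 2. Periodic weak tilings, fibers and exchanges

Write $\Omega=\bigsqcup_{j=1}^n[a_j,b_j)$ with non-adjacent components, and suppose that $\Omega$ has a weak tiling. We use the following two results.

**Theorem 2.1** ([9, Section 3]). *Let $\Sigma$ be the set of nonnegative integer combinations of the lengths. The length of every gap of $\Omega$ lies in $\Sigma$, and every weak tiling is supported on $\Sigma\cup(-\Sigma)$.*

**Theorem 2.2** ([15, Theorem 1.1]). *Let $A\subset\mathbb Z$ be finite. If some $\nu\ge0$ on $\mathbb Z$ satisfies $1_A*\nu=1$ and $\nu(0)=1$, then some periodic $\nu$ does.*

A *step function* is an $N$-periodic function on $\mathbb Z$ that depends only on $\gcd(x,N)$. Averaging $\nu(ux)$ over the units $u$ modulo a period turns $\nu$ into a step function. It preserves every equation $1_A*\nu=1$, because the zeros of an integer polynomial are stable under Galois conjugation.

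### 2.1. Passing to a lattice

**Proposition 2.3.** *$\Omega$ has a weak tiling $\sum_m\nu(m)\delta_{hm}$ with $h>0$ and $\nu$ a step function.*

*Proof.* Take $a_1=0$. Let $E$ be the set of endpoints and $V$ the rational span of the lengths, so that $E\subset V$. Put $\Delta=\sum_j(\delta_{a_j}-\delta_{b_j})$, the derivative of $1_\Omega$. Let $\mu$ be a weak tiling, and let $\phi:V\to\mathbb Q$ be $\mathbb Q$-linear and close to the inclusion on a fixed basis. Applying $\phi$ to the endpoints gives a union of intervals $\Omega_\phi$.

By Theorem 2.1, $\phi_*\mu$ is locally finite and has mass $1$ at $0$. It is annihilated by $\phi_*\Delta$, so $1_{\Omega_\phi}*\phi_*\mu$ is constant. For $\mu^+=\mu|_{[0,\infty)}$, the measure $\Delta*\mu^+$ is finitely supported and has total mass $1$. Its image under $\phi$ has the same mass, so the constant is $1$.

Theorem 2.2 and averaging now give a weak tiling by $\Omega_\phi$ that is a finite sum
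$$\mu_\phi=\sum_g c_g\,\delta_{g\mathbb Z},\qquad g\in\mathbb Q_{>0},\quad c_g\ne0 .$$
The least $g$ is an atom, so every $g$ is at least $\phi(\ell_1)$.

If no proper multiple of $g$ occurs in the sum, then $\mu_\phi$ has a nonzero Fourier coefficient at $1/g$. Hence $\widehat{\phi_*\Delta}(1/g)=0$, a vanishing sum of $2n$ roots of unity. By Mann's theorem [16], the ratio of two of its terms is an $R$th root of unity, where $R$ is the product of the primes up to $2n$. So $g$ divides $R\phi(e-e')$ for some endpoints $e>e'$. Every $g$ in the sum therefore lies in $\phi(\Gamma)$, where
$$\Gamma=\{R(e-e')/m:\ e>e'\text{ in }E,\ 1\le m\le m_0\}$$
and $m_0$ does not depend on $\phi$.

For $x\in V$, record which of the relations $x-e\in\gamma\mathbb Z$ hold, for $e\in E$ and $\gamma\in\Gamma$. Choose a finite $Y\subset V$ that realizes every record and contains all points of $\bigcup_\gamma\gamma\mathbb Z$ within distance $\operatorname{diam}\Omega$ of $0$. Take $\phi$ so close to the inclusion that it is injective on $\Gamma$ and preserves the records of the points of $Y$. Put
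$$\mu'=\sum_{\gamma\in\Gamma}c_{\phi(\gamma)}\delta_{\gamma\mathbb Z},$$
with absent coefficients read as $0$. Then $\mu'(\{x-e\})=\mu_\phi(\{\phi(x-e)\})$ for $x\in Y$ and $e\in E$. Thus $\mu'\ge0$, $\Delta*\mu'=0$ and $\mu'(\{0\})=1$. For $\phi$ close enough, $\mu'$ has no other atom in the open set $\Omega^\circ-\Omega^\circ$. So $\mu'$ is a weak tiling by $\Omega$.

Write $\mu'=\sum_\lambda\mu_\lambda$ by grouping commensurable $\gamma$. Each $\mu_\lambda$ is periodic. It is nonnegative away from $0$, hence everywhere. Cosets of incommensurable lattices share at most one point, so each periodic measure $\Delta*\mu_\lambda$ vanishes. The constants $1_\Omega*\mu_\lambda\ge\mu_\lambda(\{0\})$ have sum $1$, and so do the numbers $\mu_\lambda(\{0\})$. Equality therefore holds for every $\lambda$. Normalize a $\mu_\lambda$ with $\mu_\lambda(\{0\})>0$ and average over units. ∎

### 2.2. Exchanges

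Among these weak tilings, choose one with $k=|\Omega|/h$ least, and then with the least period $M$ of $\nu$ as small as possible. Rescale so that $h=1$. The support of $\nu$ generates $\mathbb Z$, since otherwise $k$ could be decreased.

Every *fiber* $A_x=\{m\in\mathbb Z:x+m\in\Omega\}$ satisfies $1_{A_x}*\nu=1$. So it has $k$ elements, distinct modulo $M$, and $\nu$ has mean $1/k$. We identify integer-valued functions on $\mathbb Z_M$ with elements of $\mathbb Z[X]/(X^M-1)$.

Suppose the endpoints lie in $r$ classes modulo $1$. As $x$ runs through one period, the fibers are $A^0,A^1,\dots,A^r=X^{-1}A^0$. We call the nonzero differences $P_c=A^c-A^{c-1}$ the *exchanges*. An exchange has $m_c$ positive and $m_c$ negative *points*, and $P_c*\nu=0$. Since $M$ is the least period, $m_c\ge2$.

Now $m_c$ is at most the number of left endpoints in the $c$th class, and the lengths span a rational space of dimension at most $r$. Hence
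$$\sum_c(m_c-1)\le n-r\le\dim K_\ell\le4. \tag{2.1}$$
In particular, an exchange with ten points is the only exchange.

**Lemma 2.4.**

(a) *Let $g$ be the least positive integer with $\nu(g)>0$. If $k\neq5$, then $g>k/5$.*

(b) *If there is only one exchange, its points are not all congruent modulo a prime $p\mid M$.*

*Proof.* (a) Consider integer-valued $A\ge0$ with $A*\nu=1$ and $(1-X)A=\sum Q_c$, where the $Q_c$ are nonzero, have sum zero, annihilate $\nu$, and satisfy (2.1). Here $m_c$ is the sum of the positive values of $Q_c$. The fiber $A^0$ is an example.

If two of the $Q_c$ have opposite signs at a point, replace them by their sum, and discard the sum if it is zero. This preserves (2.1). If there is no such point and at least two terms remain, replace $A$ by $A-Q_1$, which replaces $Q_1$ by $XQ_1$. Where $Q_1(y)>0$, the new value is $A(y-1)+\sum_{c\ne1}Q_c(y)\ge0$. After fewer than $M$ such moves, opposite signs meet.

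We end with at most one term. Since $\nu(0)=1$, the resulting $A$ is a set of $k$ points, and it has at most five runs of consecutive residues. As $\nu$ vanishes on its nonzero differences, $g\ge k/5$. Equality forces five runs of length $g$. Theorem 2.1 then puts the support of $\nu$ in $g\mathbb Z$, so $g=1$ and $k=5$.

(b) Otherwise the exchange annihilates $\nu1_{p\mathbb Z}$. Then $A^0*(\nu1_{p\mathbb Z})$ is a constant, and it is at least $1$. So $\nu$ is supported on $p\mathbb Z$, a contradiction. ∎

## 3. Orders and blocks

An integer polynomial *vanishes at order $d$* if it vanishes at the primitive $d$th roots of unity. Let $Z$ be the set of divisors $d>1$ of $M$ at which all fibers vanish; equivalently, all exchanges vanish there. Let $S$ be the set of prime powers in $Z$. Let $\beta_p\geq 0$ be maximal with $p,\dots,p^{\beta_p}\in S$, and put
$$H=\prod_pp^{\beta_p},\qquad \kappa=\prod_{p^l\in S}p .$$
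Evaluating cyclotomic polynomials at $1$ gives $H\mid\kappa\mid k$.

The *orders* of a step function on $\mathbb Z_M$ are the orders of the nontrivial characters in its Fourier expansion. Those of $\nu$ lie in $Z$. We call $d$ *covered* if $p^{v_p(d)}\in S$ for some $p\mid d$.

The *parts* of an exchange modulo $u$ are the nonempty intersections of its point set with the residue classes modulo $u$. The *charge* of a set of points is the sum of their signs. An exchange is *neutral* modulo $u$ if all its parts have charge $0$. It vanishes at order $p^l$ exactly when the $p$ classes modulo $p^l$ inside each class modulo $p^{l-1}$ have equal charges. This has three consequences.

- **(C1)** All exchanges are neutral modulo $p^l$ if and only if $l\le \beta_p$.
- **(C2)** If some part modulo $p^l$ has charge prime to $p$, then $S$ contains no higher power of $p$. If $l=1$, it contains no power of $p$.
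- **(C3)** If $p^l\in S$ and an exchange is not neutral modulo $p^l$, it has at least $2p$ parts of nonzero charge. If there are exactly four, their charges are $c,c,-c,-c$.

For $d\in Z$, each exchange $P$ gives a vanishing sum of at most ten roots of unity, the signs being absorbed into the roots. Fix a partition of its points into *blocks* that form minimal vanishing sums. By [17, Table 1], each block is a rotation of one of the following:

- $R_p$, the sum of the $p$th roots of unity, for $p\in\{2,3,5,7\}$;
- $(R_p:jR_3)$, for $p\in\{5,7\}$ and $1\le j<p$, in which $j$ terms $\eta$ of $R_p$ are each replaced by $-\eta\omega,-\eta\omega^2$, with $\omega=e^{2\pi i/3}$;
- $(R_7:R_5)$, the six nontrivial seventh roots together with the negatives of the four nontrivial fifth roots.

We call $d$ *exceptional* if the blocks are $R_5,R_5$, or the single block $(R_7:R_5)$. We call it *sporadic* in $P$ if it is not exceptional and some block is not $R_2$ or $R_3$. In that case exactly one block is $R_p$ or $(R_p:jR_3)$ with $p\in\{5,7\}$.

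A block *splits $p$* if it does not lie in one class modulo $p^{v_p(d)}$. We say that $d$ *splits $p$* if one of its blocks does.

**Lemma 3.1.** *Let $d\in Z$.*

(a) *For $p\mid d$, each block lies in one class modulo $p^{v_p(d)-1}$. It splits an odd prime $p$ exactly when $p$ occurs in its name, and it then meets $p$ classes modulo $p^{v_p(d)}$. It vanishes at every order that divides $d$ and has the same $p$-part as $d$ for each prime $p$ that it splits.*

(b) *If $d$ does not split $2$, then it splits at most one prime, and it does not split $7$. Every uncovered $d$ splits $2$ and an odd prime.*

(c) *If $d$ is sporadic in $P$, with prime $p$, then $3\mid d$ and $3^{v_3(d)}\notin S$, and $P$ has a singleton part modulo $p^{v_p(d)}$. The block $(R_7:R_5)$ gives singleton parts for both $p=5$ and $p=7$.*

(d) *If $d$ is exceptional and its blocks lie in classes modulo a prime $q\mid M$, then they are two $R_5$'s, they are the two parts modulo $q$, and $\beta_q=0$. In particular, $(R_7:R_5)$ occurs only for $d=70$.*

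(e) *Suppose $d$ splits an odd prime. If $u$ is a product of members of $S$ with distinct primes, and the blocks of $P$ lie in classes modulo $u$, then $P$ is neutral modulo $u$.*

*Proof.* Part (a) is read off from the list.

(b) A block that does not split $2$ has charge $0$ if it is $R_2$, charge $\pm p$ if it is $R_p$ with $p$ odd, charge $\pm(p-3j)$ if it is $(R_p:jR_3)$, and charge $\pm2$ if it is $(R_7:R_5)$. The total charge is $0$, so reduction modulo $3$ excludes the sporadic case and $(R_7:R_5)$. Two $R_5$'s leave room for no other exchange. This proves the first assertion. By (a), an order that splits at most one prime is covered.

(c) The number of points is even, so a block $R_5$ or $R_7$ is accompanied by an $R_3$. Hence $3\mid d$. Evaluate $P$ at a root of order $3^{v_3(d)}$ and reduce modulo $2$. The blocks $R_2$ and $R_3$ contribute $0$, and the remaining block contributes a root of unity. So the value is nonzero.

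That remaining block meets $p-j$ classes in a single point, where $j=0$ for $R_p$. There are at most $(10-p-j)/2<p-j$ other blocks, each in one class, so a singleton remains. The claim about $(R_7:R_5)$ is immediate.

(d) This follows from Lemma 2.4(b) and (C1), since five points have odd charge.

(e) By (2.1), $P$ has at most four blocks, and if it has four their sizes are $3,3,2,2$. So (C3) shows that $P$ is neutral modulo each prime-power factor of $u$. If at most three blocks have nonzero charge, every neutral partition into unions of blocks keeps them together. If four do, it keeps the two odd blocks together and the two even blocks together. In both cases a common refinement of neutral partitions is neutral. ∎

We use the following consequence of (a) repeatedly. If $P$ has a singleton part modulo $p^l$, then $l>\beta_p$, and every $d\in Z$ divisible by $p^l$ has $v_p(d)=l$ and splits $p$ in $P$.

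**Lemma 3.2.** *Let $f$ be a step function with orders in $Z$, and let $p^l$, with $l\ge1$, be the highest power of $p$ dividing one of them. Suppose that $p^l\notin S$ and that no order of $f$ divisible by $p^l$ splits $p$. Define $f^+(x)$ and $f^-(x)$ by replacing the $p$-coordinate of $x$, whenever $p^{l-1}\mid x$, by $0$ and by $p^{l-1}$ respectively. Then $f^\pm$ are step functions with the same mean as $f$. Their orders lie in $Z$, divide orders of $f$, and are not divisible by $p^l$.*

*Proof.* The operation changes the Ramanujan sum modulo $p^l$ into a multiple of $1_{p^{l-1}\mid x}$, and it fixes those modulo lower powers. So an order $d$ with $v_p(d)=l$ is replaced by orders $d/p^j$ with $j\geq1$. These exceed $1$ because $d\ne p^l$, and they lie in $Z$ by Lemma 3.1(a). ∎

Since $\nu^+(0)=1$, the minimality of $M$ gives:
$$\text{if }p\mid M,\text{ then }S\text{ contains a power of }p\text{ or some order of }\nu\text{ splits }p. \tag{3.1}$$

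## 4. The support of the weak tiling

**Proposition 4.1.** *Let $f\ge0$ be a nonzero step function on $\mathbb Z_M$. Suppose that each order of $f$ dividing $\prod_{p\mid M} p^{\beta_p+1}$ lies in $Z$. Then $f$ is positive at some divisor of $H$.*

*Proof.* Suppose not. Averaging over a subgroup, we may assume that all orders of $f$ divide $\prod p^{\beta_p+1}$. Call an order *top at $p$* if $p^{\beta_p+1}$ divides it. Choose the counterexample so that the set $Q$ of primes at which some order is top is minimal. By Lemma 3.2, applied with $f^-$, each $p\in Q$ is split by an order that is top at $p$. So $Q\subset\{2,3,5,7\}$.

Normalize $f$ to a probability distribution. For $p\in Q$ let $E_p=\{x:p^{\beta_p+1}\mid x\}$. Let $w_p$ equal $0$ on $E_p$, equal $p/(p-1)$ where $v_p(x)=\beta_p$, and equal $1$ elsewhere. For $p\notin Q$ put $E_p=\emptyset$ and $w_p=1$. The events $E_p$ cover the support of $f$.

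Both $w_p-1$ and $1_{E_p}-\frac1p1_{p^{\beta_p}\mid x}$ are combinations of characters of order exactly $p^{\beta_p+1}$. Each equality below follows by expanding in characters and noting that the orders which arise are not orders of $f$. In particular $\Pr(E_p)\le1/p$, because $p^{\beta_p+1}\notin Z$. As $\frac12+\frac13+\frac17<1$, the set $Q$ contains $2$, $3$ and $5$.

Suppose first that every order that is top at $5$ or $7$ is divisible by $3$. Then
$$\tfrac12\le\Pr(E_2^c)=\mathbb E\,[1_{E_2^c}w_5w_7]\le\tfrac54\cdot\tfrac76\Pr(E_3)\le\tfrac{35}{72},$$
which is false.

So some order prime to $3$ is top at a prime $p\in\{5,7\}$. Some order top at $p$ splits $p$. If that order is sporadic, its singleton part forces the first order to split $p$ as well. Either way, an exceptional order is top at $p$ and splits $p$. There is then a single exchange $P$. By Lemma 3.1(d), $\beta_5=0$, and one of the following holds:

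1. the order is $70$, and $P$ has singleton parts modulo $5$ and modulo $7$;
2. the blocks are $R_5,R_5$, and the parts modulo $5$ are five pairs.

By (C2), $S$ contains no power of $5$.

No odd order $d$ of $f$ is top at $7$: a singleton part would force it to split $7$, against Lemma 3.1(b). Nor is an odd $d$ divisible by $5$. If it split $3$, its blocks would lie in the parts modulo $5$, which neither (1) nor (2) allows. If it did not split $3$, Lemma 3.1(a) and (b) would give $5^{v_5(d)}\in S$. Consequently
$$\mathbb E\,[1_{E_3\setminus E_5}w_7]=\Pr(E_3\setminus E_5)=\tfrac45\Pr(E_3)\le\tfrac4{15}.$$

In case (1), no order has the form $5\cdot2^i$ or $7\cdot2^i$. Such an order would split $5$ or $7$ while being prime to $3$, so its blocks would be $R_5,R_5$, which leave no singleton modulo $5$. Hence
$$\Pr(E_3\setminus E_5)\ge\Pr(E_2^c\cap E_5^c\cap E_7^c)\ge\Bigl(1-\tfrac15-\tfrac17\Bigr)\Pr(E_2^c)\ge\tfrac{23}{70}>\tfrac4{15}.$$

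In case (2), the block $(R_7:R_5)$ cannot occur. So every order top at $7$ is sporadic, hence divisible by $3$. Therefore
$$\tfrac3{10}\le\Pr(E_2^c\cap E_5^c)=\mathbb E\,[1_{E_2^c\cap E_5^c}w_7]\le\mathbb E\,[1_{E_3\setminus E_5}w_7]\le\tfrac4{15}.$$
Both cases are contradictory. ∎

**Corollary 4.2.** *Suppose $k\ne5$. Then $k/H\le4$, and every member of $S$ is a power of $2$, a power of $3$, or $5^l$ with $l\le \beta_5$. If $\beta_5\ge1$, there is a single exchange, its parts modulo $5$ are five pairs of charge $0$, and one of the following holds:*

(α) *it has two parts modulo $3$, of five points each;*

(β) *its positive and negative points form the two parts modulo $2$.*

*Proof.* Proposition 4.1 and Lemma 2.4(a) give $H\ge g>k/5$. So $\kappa/H\le k/H\le4$.

Let $p\ge5$ and $\beta_p\ge1$. Define $f(x)$ by evaluating $\nu$ with the $p$-coordinate of $x$ replaced by $1$. This step function is nonzero, since the support of $\nu$ generates $\mathbb Z$. If it met the hypothesis of Proposition 4.1, then $\nu$ would be positive at a divisor of $H/p\le k/5$, which is impossible. So $f$ has an order $m\notin Z$ that divides $\prod q^{\beta_q+1}$.

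The Ramanujan sum modulo $p^l$ vanishes at $1$ for $l\ge2$, so $pm$ is an order of $\nu$. It splits $p$ by Lemma 3.1(a). The exchanges are neutral modulo $p$, so they have no singleton parts. Hence $p=5$, the blocks are $R_5,R_5$, and the parts modulo $5$ are as stated. Together with $\kappa/H\le4$, this also gives the description of $S$.

If an odd prime $q$ divides $m$, or if $q=2$ and $4\mid m$, then Lemma 3.1(d) gives two five-point parts modulo $q$, and $\beta_q=0$. This excludes $4\mid m$. It also excludes $q\ge7$, because then no order could split $q$ and (3.1) would fail. If $3\mid m$ we have (α). Otherwise $m=2$, and each block contributes $\pm5$ to $P(-1)\neq0$. So $P(-1)=\pm10$, which is (β). ∎

## 5. The size of the fibers

For a prime power $q=p^l$ dividing $M$, put
$$u_q=p^{l-1}M/p^{v_p(M)},\qquad F_q=\{0,u_q,\dots,(p-1)u_q\}.$$
A character of order $d$ is trivial on $F_q$ when $v_p(d)<l$, and it sums to zero on $F_q$ exactly when $v_p(d)=l$. For a set $T$ of such prime powers let $F_T=\bigoplus_{q\in T}F_q$. If every order $d$ of $\nu$ has some $p^{v_p(d)}\in T$, we say that $T$ *covers* $\nu$. In that case
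$$\sum_{y\in F_T}\nu(x+y)=|F_T|/k\qquad\text{for all }x. \tag{5.1}$$
Taking $x=0$ gives $k\le|F_T|$. Note that $|F_S|=\kappa$.

**Lemma 5.1.** *If $k=5$, then $S$ consists of one power of $5$, and $k=\kappa$.*

*Proof.* A vanishing sum of five roots of unity is $R_5$ or $R_2+R_3$. If a fiber gives the second kind at order $d$, it has a point alone in its class modulo $2^{v_2(d)}$. So all orders of the second kind for that fiber have the same $2$-part.

Two fibers, equal or not, must therefore both give $R_5$ at some order $d$ of $\nu$. Otherwise two powers of $2$ would cover $\nu$, and $k\le4$. Both fibers then vanish at order $5^{v_5(d)}$. A five-point set vanishes at no more than one prime-power order, so this power of $5$ is the same for all fibers. ∎

**Lemma 5.2.** *Let $q\in S$ and $q'\notin S$ be powers of distinct primes $p$ and $p'$. Suppose that $S\cup\{q'\}$ covers $\nu$ and that $qq'$ divides no order of $\nu$. Then $p'\kappa/k\ge\min(p,p')$. If $p'<p$, then $k=\kappa$ and $\nu$ vanishes on $F_S\setminus\{0\}$.*

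*Proof.* On $F_q\times F_{q'}$ define
$$\psi(u,v)=\sum_{y\in F_{S\setminus\{q\}}}\nu(y+u+v).$$
Each character occurring in $\nu$ is trivial on $F_q$ or on $F_{q'}$. So $\psi(u,v)=\sigma(u)+\tau(v)$, and since $\psi\ge0$ we may take $\sigma,\tau\ge0$. By (5.1),
$$p'\kappa/k=p'\sum\sigma+p\sum\tau,\qquad\text{while}\qquad\sigma(0)+\tau(0)\ge1 .$$
This gives the inequality. If $p'<p$, then $\kappa\le k$ forces $k=\kappa$, $\tau=0$ and $\sum\sigma=1$. Hence $\nu$ has total mass $1$ on $F_S$. ∎

**Proposition 5.3.** *We have $k=\kappa$, and one of the following holds:*

(i) *$S$ covers $\nu$;*

(ii) *$\nu$ vanishes on $F_S\setminus\{0\}$, and $S$ does not contain both a power of $2$ and a power of $3$;*

(iii) *all members of $S$ are powers of one prime.*

*Proof.* By Lemma 5.1 we may assume $k\neq5$. If $S$ covers $\nu$, then $k\le\kappa$, so $k=\kappa$. Suppose instead that $\nu$ has an uncovered order $d$. By Lemma 3.1(b), $d$ is even and splits an odd prime. In particular $v_2(d)>\beta_2$.

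*Case 1: $\beta_5=0$.* Here $H=2^{\beta_2}3^{\beta_3}$. We first show that $3\nmid d$ and $\beta_3\ge1$.

Otherwise all blocks lie in classes modulo $H$, and every exchange is neutral modulo $H$ by Lemma 3.1(e). Let $A_s^c$ be the set of points of $A^c$ congruent to $s$ modulo $H$, and let $\zeta$ have order $d$. Then $|A^c_s|$ and $A^c_s(\zeta)$ do not depend on $c$. The relation $A^r=X^{-1}A^0$ gives
$$|A_{s+1}^0|=|A_s^0|,\qquad A^0_{s+1}(\zeta)=\zeta A^0_s(\zeta).$$
Since $\zeta^H\ne1$, every $A_s^c(\zeta)$ is a vanishing sum of $k/H\le4$ roots of unity. Either all these sums consist of antipodal pairs, or all are triangles. So $2^{v_2(d)}\in S$ or $3^{v_3(d)}\in S$, a contradiction.

Thus every uncovered order is prime to $3$, hence exceptional, and there is one exchange $P$. Its parts modulo $2$ have odd charge. If $4\mid d$, this is Lemma 3.1(d). If not, then $P(-1)$ is nonzero, so it equals $\pm2$ or $\pm10$, and the charges are $\pm P(-1)/2$. By (C2) and Corollary 4.2, $S$ consists of powers of $3$.

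Let $l=v_5(d)$. The parts modulo $5^l$ either include a singleton or all have at most two points. So all uncovered orders have the same $5$-part $5^l$.

No order $d'$ of $\nu$ is divisible by $3\cdot5^l$. Such an order would be covered, so it would not be sporadic, by Lemma 3.1(c). It would not be exceptional either, by Lemma 3.1(d) and $\beta_3\ge1$. Its blocks would therefore lie in the parts modulo $5^l$, and all would be $R_2$. By Lemma 3.1(a), $S$ would contain a power of $2$ or of $5$.

Lemma 5.2 with $q=3$ and $q'=5^l$ gives $k/\kappa\le5/3$. So $k=\kappa$, and (iii) holds.

*Case 2: $\beta_5\ge1$.* The parts of the single exchange modulo $5$ are five pairs of charge $0$. So an order divisible by $5$ either splits no prime and divides $H$, or has blocks $R_5,R_5$ and $5$-part equal to $5$. In both cases it is covered. Every uncovered order is therefore prime to $5$ and splits $3$. Put $j=v_3(d)$. We claim that all uncovered orders have $3$-part $3^j$.

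Under (α), we have $j\ge2$, and each five-point part consists of an $R_3$ and an $R_2$. There is then a singleton part modulo $3^j$, which proves the claim. Moreover, $S$ contains no power of $3$. Powers above $3^j$ are excluded by (C2), and $3^j\notin S$ since $d$ is uncovered. Lower powers are excluded by Lemma 3.1(e), since the exchange is not neutral modulo $3$.

Under (β), $S$ contains no power of $2$, by (C2). If $v_2(d)=1$, all ten roots have the same $2$-part, so the blocks are $R_7,R_3$. If $v_2(d)\geq2$, the blocks are a triple and a pair of each sign.

Suppose that another uncovered order $d'$ has $v_3(d')>j$. Its blocks lie in the parts modulo $3^j$, so none of these parts is a singleton. Then $d$ is of the second kind, and its two triples meet the same three classes. All parts now have even size, so the two odd blocks of $d'$ lie in one part. That part has at least six points, so it contains both pairs of $d$. The exchange is then neutral modulo $3^j$, contrary to $3^j\notin S$. This proves the claim.

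Finally, no order is divisible by $5\cdot3^j$. Such an order cannot divide $H$, because $j>\beta_3$. If its blocks were $R_5,R_5$, there would be only two parts modulo $3^j$, whereas a block of $d$ meets three. Lemma 5.2 with $q=5$ and $q'=3^j$ gives $k=\kappa$ and (ii). ∎

## 6. Products of prime powers

**Proposition 6.1.** *If $J\subset S$ is nonempty and its members are powers of distinct primes, then their product $s$ lies in $Z$.*

*Proof.* In case (iii) of Proposition 5.3 there is nothing to prove. In the other cases $\nu$ vanishes on $F_S\setminus\{0\}$; in case (i) this follows from (5.1).

For $y\in F_S$, let $\chi(y)$ be the product of $-1/(p-1)$ over those $q=p^l\in J$ for which the $F_q$-component of $y$ is nonzero. Then
$$\sum_{y\in F_S}\chi(y)\nu(y)=1. \tag{6.1}$$
If $\nu$ is replaced by a character of order $d$, the sum factors over $S$. It is zero unless $s\mid d$ and every $p^{v_p(d)}$ that lies in $S$ belongs to $J$. So $\nu$ has an order $d$ with these two properties. Call it a *witness*.

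If $d$ splits no odd prime, then either it splits no prime, or $2^{v_2(d)}$ lies in $S$ and hence in $J$. Lemma 3.1(a) gives $s\in Z$. So assume that $d$ splits an odd prime, and fix an exchange $P$.

Write $s=s_1s_2$, where $s_1$ is the product of those $q\in J$ for which some block of $P$ does not lie in one class modulo $q$. By Lemma 3.1(e), $P$ is neutral modulo $s_2$. It suffices to show that each part modulo $s_2$ vanishes at order $s_1$.

This is clear if $s_1=1$. It follows from Lemma 3.1(a) if $s_1$ involves every prime split in $P$. Otherwise $s_1$ is a single member of $S$. Indeed, three primes are split only in the sporadic case and by $(R_7:R_5)$, and there the odd split primes contribute nothing to $s_1$, by Lemma 3.1(c) and Corollary 4.2.

A part with at most four points consists of blocks $R_2$. It vanishes at order $s_1$ if $s_1$ is even, or if these blocks have charge $0$. At most one part is larger, and $P$ itself vanishes at order $s_1$. The argument is therefore complete except in one situation: $s_1$ is odd, and the parts modulo $s_2$ are a six-point part and a four-point part consisting of a positive pair and a negative pair.

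In that situation the six-point part consists of two $R_3$'s, and $s_1=3^j$. Also $5\nmid s_2$, since otherwise the parts would have at most two points. So $s=2^l3^j$ with $1\le l<i=v_2(d)$, and case (i) of Proposition 5.3 holds. The two positive points of the four-point part modulo $2^l$ differ by an element of $2$-adic valuation $i-1$. Hence $i$ is determined by $P$ and $s$.

Put $u=u_{2^i}$. By (5.1), $\sum_{y\in F_S}\nu(y+u)=1$. If $y$ has a nonzero $F_{2^l}$-component, then $\gcd(y+u,M)=\gcd(y,M)$, so $\nu(y+u)=\nu(y)=0$. For all other $y$ we have $\chi(y)\ge-\frac12$. With (6.1), this gives
$$\sum_{y\in F_S}\chi(y)\bigl(\nu(y)+\nu(y+u)\bigr)\ge\tfrac12 .$$
Characters whose order has $2$-part $2^i$ contribute nothing to this sum. So there is a witness with $v_2(d)\ne i$. For it the remaining situation cannot arise, and $P$ vanishes at order $s$. ∎

## 7. Proof of Theorem A and Corollary B

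*Proof of Theorem A.* Property (2) implies (1), and (3) implies (1) by [14, Theorem 1.5]. Assume (1), and keep the notation above. We finish with the constructions of Coven and Meyerowitz [5] and Łaba [11].

Let $T$ be the set of prime powers dividing $M$ that are not in $S$. Then $|F_T|=M/\kappa=M/k$. Let $d>1$ divide $M$. Either $F_T$ vanishes at order $d$, or $d$ is a product of members of $S$ with distinct primes. In the second case every fiber vanishes at order $d$, by Proposition 6.1. So $A_x\oplus F_T=\mathbb Z_M$ for every $x$, and $\Omega$ tiles $\mathbb R$ with translation set $F_T+M\mathbb Z$.

Now let
$$\Lambda_0=\Bigl\{\sum_{q=p^l\in S}j_q/q:\ 0\le j_q<p\Bigr\}.$$
This set has $k$ elements. Each nonzero difference has, in $\mathbb R/\mathbb Z$, an order of the form treated in Proposition 6.1. The characters $e^{2\pi i\lambda m}$, $\lambda\in\Lambda_0$, therefore form an orthogonal basis on every fiber. This is the standard criterion for $\Lambda_0+\mathbb Z$ to be a spectrum of $\Omega$; see [1, Theorem 2.5]. ∎

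*Proof of Corollary B.* For at most five components, $\dim K_\ell\le n-1\le4$. ∎

## 8. A weak tile that does not tile

*Proof of Theorem C.* Take $M=900$ in the definition of $F_q$, and put
$$F=F_2\oplus F_3\oplus F_{25},\qquad F'=F_4\oplus F_9\oplus F_5 .$$
Both sets have $30$ elements. Define a step function $\nu$ on $\mathbb Z_{900}$ by the valuations $(v_2,v_3,v_5)\in\{0,1,2\}^3$, with value $0$ at the triples not listed.

| $(v_2,v_3,v_5)$ | $240\,\nu$ |
|---|---|
| $(0,0,0),\ (1,0,0),\ (2,0,0)$ | $10$ |
| $(0,1,0),\ (0,2,0)$ | $8$ |
| $(0,1,1),\ (0,1,2)$ | $12$ |
| $(1,1,1),\ (2,1,1)$ | $45$ |
| $(1,2,1)$ | $60$ |
| $(2,2,2)$ | $240$ |

Along a translate of $F_p$, the valuation $v_p$ is $0$ at $p-1$ points and is $1$ or $2$ at the remaining point. Along a translate of $F_{p^2}$, either it is $0$ throughout, or it is $1$ at $p-1$ points and $2$ at one point. The other valuations are constant.

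So the sum of $240\nu$ over a translate of $F$ is one of
$$5(20+8+20),\qquad 4(12+45)+12,\qquad 4\cdot60,\qquad 240,$$
and over a translate of $F'$ it is one of
$$24\cdot10,\qquad 2(12\cdot8+2\cdot12),\qquad 4\cdot45+60,\qquad 240 .$$
All these numbers equal $240$. As $\nu$ is even, $1_F*\nu=1_{F'}*\nu=1$.

Represent $F$ and $F'$ in $[0,900)$, take an irrational $\theta\in(0,1)$, and let
$$\Omega=\bigl(F+[0,\theta)\bigr)\cup\bigl(F'+[\theta,1)\bigr).$$
Then $\sum_m\nu(m)\delta_m$ is a weak tiling by $\Omega$. Since $0\in F\cap F'$, the set $\Omega$ has at most $59$ components.

Suppose that $\Omega$ tiles with a translation set $T\ni0$. By Lagarias and Wang [13], $T$ is periodic and contained in $|\Omega|\mathbb Q=\mathbb Q$. Differentiate the tiling identity and separate the rational from the irrational points. This gives
$$\delta_F*\delta_T=\delta_{F'}*\delta_T=\delta_{F'+1}*\delta_T .$$
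So for $T_0=T\cap\mathbb Z$, the functions $1_F*1_{T_0}$ and $1_{F'}*1_{T_0}$ on $\mathbb Z$ are the same positive constant. The translates of $\Omega$ do not overlap, so this constant is $1$.

Reduce modulo a period $N$ of $T_0$ that is divisible by $900$. In a tiling of $\mathbb Z_N$, exactly one of the two factors vanishes at each prime-power order dividing $N$ [5, Lemma 2.1]. But $F$ vanishes at order $2$ and $F'$ does not, so they cannot have the same complement. ∎

**Remark.** The least number of intervals in a weak tile that does not tile therefore lies between $6$ and $59$; we have not determined it. For six intervals, the sliding argument gives only $g\ge k/6$. This allows $k/H=5$, where the mixed sum $R_2+R_3$ can occur in Case 1 of Proposition 5.3.
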